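\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}

\DeclareMathOperator{\Dim}{Dim_{\rm H}}
\DeclareMathOperator{\card}{card}
\newcommand{\DimM}{\overline{\rm Dim}_{\rm M}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}_X}
\renewcommand{\P}{\mathrm{P}}
\renewcommand{\d}{{\rm d}}
\newcommand{\1}{\mathbf{1}}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\newtheorem{stat}{Statement}[section]
\newtheorem{corollary}[stat]{Corollary}
\newtheorem{theorem}[stat]{Theorem}
\newtheorem{lemma}[stat]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[stat]{Remark}
\newtheorem{OP}{Problem}
\numberwithin{equation}{section}

\title{\bf The dimension of the range of a transient random walk: short proofs}
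\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of the formulas of Georgiou, Khoshnevisan, Kim, and Ramos
for the macroscopic Hausdorff and Minkowski dimensions of the range of a
transient walk in $\Z^d$, and of the hitting estimate behind the first formula.
We also show that the two dimensions agree, as those authors conjectured.
\end{abstract}

\section{Introduction}

Consider a transient random walk $X:=\{X_n\}_{n=0}^\infty$ on $\Z^d$, with law
$P^a$ when $X_0=a$, range $\cR:=\{X_0,X_1,\ldots\}$, and Green function
$g(x\,,y):=\sum_{n\ge0}P^x\{X_n=y\}$. Barlow and Taylor
\cite[p.\ 145]{BT1992} asked for the value of $\Dim(\cR)$, the macroscopic
Hausdorff dimension of the range. They showed that it is $\alpha$ when $d\ge2$
and $g(0\,,x)$ is comparable to $\|x\|^{\alpha-d}$ for some $\alpha\in(0\,,2]$.

The general case was settled by Georgiou, Khoshnevisan, Kim, and Ramos
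\cite{GKKR}.\footnote{Statement numbers refer to the arXiv version of
\cite{GKKR} dated October 30, 2014.} They introduced a macroscopic fractal
percolation set $\Pi_p$, independent of $X$, and a family of capacities $c_p$.
Their central estimate \cite[Theorem 5.1]{GKKR} holds for all transient Markov
chains on $\Z^d$, and reads
\begin{equation}\label{intro:hit}
	\tfrac12c_p(F;a)\le\mathbb{P}^a\{\cR\cap\Pi_p\cap F\neq\varnothing\}
	\le128\,c_p(F;a).
\end{equation}
From it they deduced \cite[Corollary 5.2]{GKKR} that, for every recurrent set $F$,
\begin{equation}\label{intro:dim}
	\Dim(\cR\cap F)=-\log_2p_c(F;a)\qquad P^a\text{-a.s.},
\end{equation}
where $p_c$ is a critical parameter for the capacities. By a separate argument
\cite[Theorem 6.1]{GKKR} they identified the macroscopic Minkowski dimension of
$\cR$ as
\begin{equation}\label{gamma_c}
	\gamma_c:=\inf\bigg\{\gamma\in(0\,,d):\ \sum_{x\in\Z^d\setminus\{0\}}
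	\frac{g(0\,,x)}{\|x\|^\gamma}<\infty\bigg\}\qquad[\inf\varnothing:=d].
\end{equation}

The aim of this note is to prove these three results by simpler means.
The hard part of \eqref{intro:hit} is the upper bound, which goes back to ideas
of Fitzsimmons and Salisbury \cite{FS1989}. It is proved in \cite{GKKR} with a
pair of two-parameter martingales and Cairoli's inequality. The shortest
treatment of such bounds that we know is due to Lyons, Peres, and Schramm
\cite[Theorem 3.1]{LPS2003}, after Salisbury \cite{Sal1996}. It makes three
successive projections onto past and future filtrations of two Markov chains;
Bai, Chen, and Peres \cite{BCP} apply it to fractal percolation. We use instead
the fact that the percolation kernel is a sum of squares. This separates the
percolation from the chain, leaves a single application of Doob's inequality,
and replaces $128$ by $16$.

For the question of Barlow and Taylor itself, neither percolation nor capacity
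is needed. A one-page argument, based on the Cauchy--Schwarz inequality at
well-chosen scales, gives the Minkowski formula together with
\begin{equation}\label{intro:conj}
	\Dim(\cR)=\gamma_c\qquad\text{a.s.}
\end{equation}
This is Conjecture 1 of \cite{GKKR}. We are not aware of an earlier proof.

The paper is organized as follows. Notation is set up in \S\ref{sec:bg}, and
two facts about percolation are proved in \S\ref{sec:fp}. In \S\ref{sec:mc} we
prove \eqref{intro:hit} and \eqref{intro:dim}. The proof of \eqref{intro:conj}
and of the Minkowski formula is in \S\ref{sec:M}, which can be read directly
after \S\ref{sec:bg}. Some remarks are collected in \S\ref{sec:end}. Apart
from elementary facts, we rely only on the Borel--Cantelli lemmas, Doob's $L^2$
inequality, and the Hewitt--Savage law.

\section{Background material}\label{sec:bg}

\subsection{Macroscopic dimensions}

For $k\ge0$ put $\cV_k:=[-2^k,2^k)^d\cap\Z^d$, and define the shells
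$\cS_0:=\cV_0$ and $\cS_{k+1}:=\cV_{k+1}\setminus\cV_k$. A dyadic cube of side
$2^\ell$ is a set $2^\ell z+[0\,,2^\ell)^d$, where $z\in\Z^d$ and $\ell\ge0$ is
an integer. For $A\subseteq\Z^d$ and $\alpha\ge0$, let $\cN_\alpha(A\,,\cS_k)$
be the minimum of $\sum_i2^{\alpha(\ell_i-k-1)}$ over all covers of
$A\cap\cS_k$ by dyadic cubes of sides $2^{\ell_i}$. The dimensions of Barlow
and Taylor \cite{BT1992} are
\begin{align*}
	\Dim(A)&:=\inf\bigg\{\alpha>0:\ \sum_{k=1}^\infty\cN_\alpha(A\,,\cS_k)<\infty\bigg\},\\
	\DimM(A)&:=\limsup_{k\to\infty}k^{-1}\log_2\card(A\cap\cV_k).
\end{align*}
Covering by unit cubes shows that $\Dim(A)\le\DimM(A)\le d$ for nonempty $A$.
Both dimensions are translation invariant. Indeed, a translate of a dyadic cube
is covered by $2^d$ dyadic cubes of the same side, and a fixed translate of
$\cS_k$ lies in $\cS_{k-1}\cup\cS_k\cup\cS_{k+1}$ when $k$ is large.

For $1\le j\le k+1$, a \emph{cell of generation $j$} in $\cS_k$ is a nonempty
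intersection $Q$ of $\cS_k$ with a dyadic cube of side $2^{k+1-j}$. We write
$|Q|:=j$, and regard cells of different generations as distinct. Each
generation partitions $\cS_k$ and refines the previous one, so the cells of
$\cS_k$ form a tree. The first generation has $2^d$ members and the last
consists of singletons. A cube of side greater than $2^k$ is never useful in a
cover, since it meets $\cV_k$ in at most one dyadic cube of side $2^k$. Hence
\begin{equation}\label{N}
	\cN_\alpha(A\,,\cS_k)=\min\sum_i2^{-\alpha|Q_i|}\le2^d,
\end{equation}
where the minimum is over all covers of $A\cap\cS_k$ by cells $Q_i$ of $\cS_k$.

\subsection{Occupation measures of Markov chains}

Let $X$ be a transient Markov chain on $\Z^d$, so that
$g(x\,,y)\le g(y\,,y)<\infty$. Its occupation measure is
$L(A):=\sum_{n\ge0}\1_A(X_n)$, and $E^a[L(x)]=g(a\,,x)$. If $f\ge0$ is a
symmetric function on $\Z^d\times\Z^d$, then the Markov property gives
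\begin{equation}\label{second}\begin{split}
	E^a\bigg[\sum_{x,y}f(x\,,y)L(x)L(y)\bigg]
	&\le2E^a\bigg[\sum_{0\le n\le m}f(X_n\,,X_m)\bigg]\\
	&=2\sum_{x,y}f(x\,,y)\,g(a\,,x)\,g(x\,,y).
\end{split}\end{equation}

When $X$ is a random walk, a permutation of finitely many increments changes
$\cR$ by a finite set. This does not affect $\Dim(\cR\cap F)$. By the
Hewitt--Savage law,
\begin{equation}\label{HS}
	\Dim(\cR\cap F)\text{ is $P^a$-a.s.\ constant for every nonrandom }F\subseteq\Z^d.
\end{equation}

\section{Macroscopic fractal percolation}\label{sec:fp}

Fix $p\in(0\,,1]$. Under a probability measure $\P$, declare the cells of all
shells to be \emph{open} independently, each with probability $p$. Let $\Pi_p$
be the set of points $x\in\Z^d$ such that every cell containing $x$ is open.
This is the percolation set of \cite[\S3]{GKKR}, restricted to the lattice.

Let $\d(x\,,y)$ denote the number of cells that contain both $x$ and $y$; it is
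zero when $x$ and $y$ lie in different shells. Counting cells, we find that
\begin{equation}\label{two:point}
	\P\{x\in\Pi_p\}=p^{\d(x,x)},\qquad
	\frac{\P\{x,y\in\Pi_p\}}{\P\{x\in\Pi_p\}\P\{y\in\Pi_p\}}=p^{-\d(x,y)}.
\end{equation}
The cells that contain $x$ and $y$ have generations $1,\ldots,\d(x\,,y)$.
Summing a geometric series therefore yields
\begin{equation}\label{squares}
	p^{-\d(x,y)}=\sum_Qw(Q)\1_Q(x)\1_Q(y).
\end{equation}
Here $Q$ runs over all cells, with $w(Q):=(1-p)p^{-|Q|}\ge0$, and over one
additional set $Q=\Z^d$, with $w(\Z^d):=1$. Expansions of this kind are standard
in the potential theory of trees; see Peres \cite{Peres1996}.

The next lemma is the argument by which Benjamini, Pemantle, and Peres
\cite{BPP1995} recover a theorem of Lyons \cite{Lyons1992}.

\begin{lemma}\label{lem:first}
	Every finite set $A\subset\Z^d$ carries a measure $\nu_A$ such that
	\[
		\nu_A(A)=\P\{A\cap\Pi_p\neq\varnothing\}
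		\quad\text{and}\quad
		\sum_{x,y}p^{-\d(x,y)}\nu_A(x)\nu_A(y)\le2\nu_A(A).
	\]
\end{lemma}

\begin{proof}
	Order $\Z^d$ shell by shell, and depth-first within each shell, so that
	every cell is an interval. Let $\nu_A(x)$ be the probability of the event
	$B_x$ that $x$ is the first point of $A\cap\Pi_p$. The first assertion is
	clear.

	Let $x\preceq y$ be points of $A$. A cell that contains $y$ but not $x$
	lies entirely after $x$, so its state is independent of $B_x$. There are
	$\d(y\,,y)-\d(x\,,y)$ such cells, and the remaining cells that contain $y$
	are open on $B_x$. Consequently,
	\[
		\P(B_x\cap\{y\in\Pi_p\})=\nu_A(x)\,p^{-\d(x,y)}\,\P\{y\in\Pi_p\}.
	\]
	If $y\in\Pi_p$, then exactly one of the events $B_x$ with $x\preceq y$
	occurs. Thus $\sum_{x\preceq y}p^{-\d(x,y)}\nu_A(x)=1$ for every $y\in A$.
	Multiply by $\nu_A(y)$, sum over $y$, and use the symmetry of $\d$.
\end{proof}

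The following is the lattice case of \cite[Theorem 3.5]{GKKR}, a large-scale
form of results of Hawkes \cite{Hawkes1981} and Lyons \cite{Lyons1990}. In
place of the Frostman measure and second-moment bound of \cite{GKKR}, we use
the usual recursion for percolation on a tree; compare \cite[Ch.\ 5]{LP2016}.

\begin{theorem}\label{th:perc}
	Let $A\subseteq\Z^d$ be nonrandom and $p=2^{-\beta}$, where $\beta\ge0$.
	Then $A\cap\Pi_p$ is a.s.\ finite if $\Dim(A)<\beta$, and a.s.\ infinite if
	$\Dim(A)>\beta$.
\end{theorem}

\begin{proof}
	Percolation is independent in different shells. By the Borel--Cantelli
	lemmas, it suffices to show that for all $\alpha>\beta$ and $k\ge0$,
	\begin{equation}\label{sandwich}
		\varepsilon\min\{1\,,\cN_\alpha(A\,,\cS_k)\}
		\le\P\{A\cap\Pi_p\cap\cS_k\neq\varnothing\}\le\cN_\beta(A\,,\cS_k),
	\end{equation}
	where $\varepsilon:=1-2^{\beta-\alpha}$. The upper bound follows from
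	\eqref{N}, because a cell $Q$ meets $\Pi_p$ with probability at most
	$p^{|Q|}$.

	For the lower bound, treat $\cS_k$ itself as a cell of generation $0$. Let
	$h(Q)$ be the probability that, for some $x\in A\cap Q$, all cells of
	generation greater than $|Q|$ that contain $x$ are open. Then $h(\cS_k)$ is
	the probability in \eqref{sandwich}, and $h(\{x\})=\1_A(x)$ in the last
	generation. In earlier generations, $h(Q)$ is the probability of a union of
	independent events, one of probability $ph(Q')$ for each child $Q'$ of $Q$.
	Exactly one of these events occurs with probability at least
	$(1-h(Q))\sum_{Q'}ph(Q')$. Since $(1-\varepsilon)p=2^{-\alpha}$,
	\begin{equation}\label{split}
		h(Q)<\varepsilon\quad\Longrightarrow\quad
		h(Q)\ge2^{-\alpha}\sum_{Q'}h(Q').
	\end{equation}
	We may assume that $h(\cS_k)<\varepsilon$. Start from $\cS_k$ and, as long
	as possible, replace a cell with $h<\varepsilon$ by its children. By
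	\eqref{split}, the sum of $2^{-\alpha|Q|}h(Q)$ over the current cells never
	increases. When the procedure stops, the cells with $h\ge\varepsilon$ cover
	$A\cap\cS_k$. Therefore $h(\cS_k)\ge\varepsilon\cN_\alpha(A\,,\cS_k)$.
\end{proof}

\section{Martin capacity and hitting probabilities}\label{sec:mc}

In this section $X$ is a transient Markov chain on $\Z^d$, started at $a$ and
independent of $\Pi_p$, and $\mathbb{P}^a:=P^a\times\P$. Points $y$ with
$g(a\,,y)=0$ are a.s.\ not visited, and we delete them from every target set
$F$. For a finite measure $\mu$ with finite support in $F$, define
\[
	\cE_p(\mu):=\sum_{x,y\in F}\frac{g(x\,,y)}{g(a\,,y)}\,p^{-\d(x,y)}\mu(x)\mu(y).
\]
This is the quantity $I(\mu\,;a)+I_p(\mu\,;a)$ of \cite{GKKR}, and $\cE_1$ is
the Martin energy of \cite{BPP1995}. The \emph{Martin $p$-capacity} $c_p(F;a)$
is the supremum of $1/\cE_p(\mu)$ over all finitely supported probability
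measures $\mu$ on $F$, with $c_p(\varnothing\,;a):=0$.

\begin{theorem}\label{th:hit}
	For all nonrandom $F\subseteq\Z^d$, $a\in\Z^d$, and $p\in(0\,,1]$,
	\[
		\tfrac12c_p(F;a)\le\mathbb{P}^a\{\cR\cap\Pi_p\cap F\neq\varnothing\}
		\le16\,c_p(F;a).
	\]
\end{theorem}

Before proving this, we deduce the dimension formula. Let $G$ range over the
cofinite subsets of $\Z^d$, and set
\[
	p_c(F;a):=\inf\Big\{p\in[2^{-d},1]:\ \inf_Gc_p(F\cap G\,;a)>0\Big\}
	\qquad[\inf\varnothing:=1].
\]
With this convention, there is no need to assume that $F$ is recurrent.

\begin{corollary}\label{cor:dim}
	For every nonrandom $F\subseteq\Z^d$, the essential supremum of
	$\Dim(\cR\cap F)$ under $P^a$ is $-\log_2p_c(F;a)$. If $X$ is a random
	walk, then
	\[
		\Dim(\cR\cap F)=-\log_2p_c(F;a)\qquad P^a\text{-a.s.}
	\]
\end{corollary}

\begin{proof}
	Write $D:=\Dim(\cR\cap F)$, let $D^*\in[0\,,d]$ be its essential supremum,
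	and put
	\[
		q(p):=\mathbb{P}^a\{\cR\cap\Pi_p\cap F\text{ is infinite}\}
		=\inf_G\mathbb{P}^a\{\cR\cap\Pi_p\cap F\cap G\neq\varnothing\}.
	\]
	By Theorem \ref{th:hit}, $q(p)>0$ if and only if
	$\inf_Gc_p(F\cap G\,;a)>0$. By Theorem \ref{th:perc}, applied conditionally
	on $X$,
	\[
		P^a\{D>\beta\}\le q(2^{-\beta})\le P^a\{D\ge\beta\}\qquad(\beta\ge0).
	\]
	So $q(2^{-\beta})$ is positive for $\beta<D^*$ and zero for $\beta>D^*$,
	whence $p_c(F;a)=2^{-D^*}$. For random walks, $D=D^*$ a.s.\ by \eqref{HS}.
\end{proof}

\begin{remark}
	Corollary 5.2 of \cite{GKKR} appears in a section on general chains, but
	its almost-sure conclusion requires a zero--one law such as \eqref{HS}.
	Consider the chain on $\Z$ that moves from $0$ to $\pm1$ with equal
	probabilities, from $x>0$ to $x+1$, and from $x<0$ to $2x$. It is
	transient, $F=\Z$ is recurrent, and under $P^0$ the dimension of the range
	is $0$ or $1$ with probability $\frac12$ each. Thus, for general chains,
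	the essential supremum cannot be omitted.
\end{remark}

The key to Theorem \ref{th:hit} is a lemma about the chain alone. It is a
one-parameter form of the reverse second-moment method of
\cite{FS1989,Sal1996,LPS2003}. The random measure in it may depend on the whole
path.

\begin{lemma}\label{lem:mean}
	Let $F$ be finite, and let $\nu$ be a bounded random measure that is
	determined by $X$ and carried by $\cR\cap F$. Then its mean
	$\mu(\cdot):=E^a[\nu(\cdot)]$ satisfies
	\[
		\cE_1(\mu)\le8E^a\big[\nu(F)^2\big].
	\]
\end{lemma}

\begin{proof}
	Define
	\[
		J:=\sum_{y\in F}\frac{L(y)}{g(a\,,y)}\,\mu(y),\qquad
		\phi(x):=\sum_{y\in F}\frac{g(x\,,y)}{g(a\,,y)}\,\mu(y),
	\]
	and $J^*:=\sup_nE^a[J\mid X_0,\ldots,X_n]$. Doob's inequality and
	\eqref{second} give
	\[
		E^a[(J^*)^2]\le4E^a[J^2]\le8\cE_1(\mu).
	\]
	By the Markov property, $\phi(X_n)$ is the conditional expectation, given
	$X_0,\ldots,X_n$, of the part of $J$ that accrues at times $\ge n$. Hence
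	$\phi\le J^*$ on $\cR$ a.s. Because $\nu$ is carried by $\cR$,
	\[
		\cE_1(\mu)=E^a\bigg[\sum_{x\in F}\phi(x)\nu(x)\bigg]\le E^a[J^*\nu(F)]
		\le\big(8\cE_1(\mu)\,E^a[\nu(F)^2]\big)^{1/2}.
	\]
	The lemma follows, since $\cE_1(\mu)<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:hit}]
	The probability and the capacity are both suprema over finite subsets of
	$F$, so we may assume that $F$ is finite. Call the probability $H$.

	The lower bound is the second-moment argument of \cite{BPP1995,GKKR}. For a
	probability measure $\mu$ on $F$, let
	\[
		Z:=\sum_{x\in F}\frac{L(x)}{g(a\,,x)}\cdot
		\frac{\1_{\Pi_p}(x)}{\P\{x\in\Pi_p\}}\,\mu(x).
	\]
	Then $\mathbb{E}^a[Z]=1$, and $\mathbb{E}^a[Z^2]\le2\cE_p(\mu)$ by
	\eqref{two:point} and \eqref{second}. The Cauchy--Schwarz inequality yields
	$H\ge\mathbb{P}^a\{Z>0\}\ge1/(2\cE_p(\mu))$.

	For the upper bound, let $\nu:=\nu_{\cR\cap F}$ be the measure of Lemma
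	\ref{lem:first} for the random set $\cR\cap F$. Its mean $\mu$ has total
	mass $H$. We expand by \eqref{squares}, apply Lemma \ref{lem:mean} to each
	restriction $\nu|_Q$, and use \eqref{squares} again:
	\begin{align*}
		\cE_p(\mu)&=\sum_Qw(Q)\,\cE_1(\mu|_Q)
		\le8\sum_Qw(Q)\,E^a\big[\nu(Q)^2\big]\\
		&=8E^a\bigg[\sum_{x,y}p^{-\d(x,y)}\nu(x)\nu(y)\bigg]\le16H.
	\end{align*}
	The last step is Lemma \ref{lem:first}. If $H>0$, then $\mu/H$ is a
	probability measure on $F$ with energy at most $16/H$. Thus
	$c_p(F;a)\ge H/16$.
\end{proof}

\section{Macroscopic Minkowski and Hausdorff dimensions}\label{sec:M}

We return to random walks, and recall $\gamma_c$ from \eqref{gamma_c}.

\begin{theorem}\label{th:range}
	For every transient random walk $X$ on $\Z^d$ and every $a\in\Z^d$,
	\[
		\Dim(\cR)=\DimM(\cR)=\gamma_c\qquad P^a\text{-a.s.}
	\]
\end{theorem}

By translation invariance we may take $a=0$. Put
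$U(A):=E^0[L(A)]=\sum_{x\in A}g(0\,,x)$. For fixed $\gamma>0$, the sum of
$2^{-\gamma k}$ over all $k$ with $x\in\cV_k$ is comparable to
$(1+\|x\|)^{-\gamma}$. Also, $g$ is bounded. It follows that
\begin{equation}\label{abscissa}
	\sum_{k=0}^\infty2^{-\gamma k}U(\cV_k)\quad
	\text{converges if $\gamma>\gamma_c$ and diverges if $0<\gamma<\gamma_c$.}
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:range}: Upper bound]
	If $\gamma>\gamma_c$, then $\sum_k2^{-\gamma k}L(\cV_k)$ has finite mean,
	and so is finite a.s. Since $\card(\cR\cap\cV_k)\le L(\cV_k)$, we obtain
	$\Dim(\cR)\le\DimM(\cR)\le\gamma$ a.s.
\end{proof}

The lower bound uses Frostman's energy method for the occupation measure, as
is classical at small scales \cite{Pruitt}; see Daw and Seuret \cite{DS} for
macroscopic energies in general. To cope with the possible irregularity of
$U$, we look only at record scales, in the manner of P\'olya's peaks.

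\begin{proof}[Proof of Theorem \ref{th:range}: Lower bound]
	We may assume that $\gamma_c>0$. Fix $0<\beta<\alpha<\gamma_c$. By
	\eqref{abscissa}, the sequence $2^{-\alpha k}U(\cV_k)$ is unbounded. Hence
	there are infinitely many $k\ge1$ such that
	\begin{equation}\label{record}
		U(\cV_\ell)\le2^{-\alpha(k-\ell)}U(\cV_k)\qquad\text{for all }0\le\ell\le k.
	\end{equation}
	Consider such a $k$. The case $\ell=k-1$ shows that
	$U(\cS_k)\ge(1-2^{-\alpha})U(\cV_k)>0$. Define
	\[
		N_k:=\cN_\beta(\cR\,,\cS_k),\qquad W_k:=\sum_Q2^{\beta|Q|}L(Q)^2,
	\]
	where the sum is over all cells of $\cS_k$. If $x$ and $y$ lie in a cell $Q$
	of generation $j$, then $y-x\in\cV_{k+1-j}$. Therefore, by \eqref{second}
	and \eqref{record},
	\[
		E^0[L(Q)^2]\le2U(Q)\,U(\cV_{k+1-j})\le2^{1+\alpha-\alpha j}\,U(Q)\,U(\cV_k).
	\]
	Each generation partitions $\cS_k$, so
	\begin{equation}\label{EW}
		E^0[W_k]\le2^{1+\alpha}U(\cS_k)\,U(\cV_k)\sum_{j=1}^\infty2^{-(\alpha-\beta)j}
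		\le C\,U(\cS_k)^2,
	\end{equation}
	with $C<\infty$ depending only on $\alpha$ and $\beta$.

	Now let $\{Q_i\}$ be a cover of $\cR\cap\cS_k$ that attains the minimum
	$N_k$ in \eqref{N}. By the Cauchy--Schwarz inequality,
	\[
		L(\cS_k)\le\sum_i2^{-\beta|Q_i|/2}\cdot2^{\beta|Q_i|/2}L(Q_i)\le(N_kW_k)^{1/2}.
	\]
	Take expectations and apply the same inequality once more to get
	$U(\cS_k)^2\le E^0[N_k]\,E^0[W_k]$. In view of \eqref{EW}, we have shown that
	$E^0[N_k]\ge1/C$ for infinitely many $k$.

	Since $N_k\le2^d$, bounded convergence rules out that $N_k\to0$ a.s. Thus,
	with positive probability, $\sum_kN_k=\infty$ and hence $\Dim(\cR)\ge\beta$.
	By \eqref{HS} the last inequality holds a.s. Let $\beta\uparrow\gamma_c$ to
	finish.
\end{proof}

\section{Concluding remarks and open problems}\label{sec:end}

Corollary \ref{cor:dim} and Theorem \ref{th:range} together evaluate the
critical parameter of the whole lattice: $p_c(\Z^d;a)=2^{-\gamma_c}$ for every
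transient random walk. They also show that the volume-doubling property of $U$
is not needed for the Minkowski formula. That property is used in
\cite[\S6]{GKKR}, and in the extension to L\'evy processes by Khoshnevisan and
Xiao \cite{KX}. Here the choice of scales in \eqref{record} takes its place.

The proof of Theorem \ref{th:range} uses the translation invariance of $g$ and
the fact that the target set is all of $\Z^d$. For other targets we have only
the capacity formula.

\begin{OP}
	For which sets $F$ can $\Dim(\cR\cap F)$ be read off from a single series,
	as in \eqref{gamma_c}?
\end{OP}

Finally, when $p=1$ the upper bound of Theorem \ref{th:hit} holds with constant
$1$ \cite{BPP1995}. We have no reason to think that $16$ is optimal for $p<1$.

\begin{OP}
	What is the smallest constant that is valid in that upper bound for all
	chains and all $p$?
\end{OP}

\end{document}
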